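\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newcommand{\TC}{\mathrm{TC}}
\newcommand{\ATC}{\mathrm{ATC}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}

\newtheorem*{PT}{Periodicity theorem}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{construction}[definition]{Construction}
\newtheorem{problem}[definition]{Problem}

\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}

\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\numberwithin{equation}{section}

\title{Periodic complexity of aspherical spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
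We show that the sequential topological complexity of a finite aspherical complex need not eventually be an arithmetic progression. Thus, the rationality conjecture of Farber and Oprea fails for groups, even in its weak form. Given any additive submonoid $S$ of the natural numbers, we construct a group with a finite $9$-dimensional classifying complex whose $r$th complexity, classical or analog, is $9r$ for $r\in S$ and $9r-1$ otherwise.
\end{abstract}

\maketitle

\section{Introduction}

In 1957, Eilenberg and Ganea \cite{EG} computed the Lusternik--Schnirelmann category of an aspherical space in terms of the cohomological dimension of its fundamental group. Farber's topological complexity \cite{Farber} and Rudyak's sequential refinements $\TC_r$ \cite{Rudyak}, which count the rules needed to steer a robot through $r$ prescribed positions, also give invariants of groups, but these have been much harder to understand. Knudsen and Weinberger \cite{KW} introduced probabilistic, or analog, variants $\ATC_r\leq \TC_r$ (see also \cite{DJ}), and they asked for an algebraic description of the resulting group invariants \cite[Problem 1.1]{KW}.

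One might hope that matters simplify as $r$ grows. If $G$ has a finite classifying complex and cohomological dimension $d$, then $\cd(G^r)=rd$ \cite{DrProduct}, so that
\[(r-1)d\leq \TC_r(G)\leq rd.\]
In their study of aspherical spaces, Farber and Oprea \cite{FO} were led to a conjecture according to which the defect $rd-\TC_r(G)$ is eventually constant. More precisely, their \emph{rationality conjecture} predicts that, for every finite complex $X$,
\[\sum_{r\geq1}\TC_{r+1}(X)\,x^r=\frac{P(x)}{(1-x)^2},\]
where $P$ is an integer polynomial with $P(1)=\mathrm{cat}(X)$. Farber, Kishimoto, and Stanley \cite{FKS} found a simply connected complex violating the formula for $P(1)$, and they proposed the rest of the statement as a weak form of the conjecture. This weak form says that $\TC_r(X)$ is eventually an arithmetic progression. For aspherical $X$, the two forms are equivalent by the bounds above.

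The conjecture holds for right-angled Artin groups \cite{FO} and for torsion-free hyperbolic groups \cite{HL}, and further families of spaces have recently been treated in \cite{BER,GJ}. Its counterpart for the zero-divisor cup length over a field is always true \cite{FKS}. Our main result (Theorem \ref{thm:main} below) is the following.

\begin{PT}
For any additive submonoid $S\subseteq\mathbb{N}$, there is a group $G$ with a finite classifying complex of dimension $9$ such that, for every $r\geq2$,
\[\ATC_r(G)=\TC_r(G)=\begin{cases}9r&\quad r\in S\\ 9r-1&\quad r\notin S.\end{cases}\]
\end{PT}

For example, the sequence $18, 26, 36, 44, 54,\ldots$ occurs. Taking $S$ to consist of the multiples of $m$ produces a pole at every $m$th root of unity.

\begin{corollary}
The weak rationality conjecture is false for finite aspherical complexes, and so is its analog counterpart.
\end{corollary}

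In particular, any solution of the problem of Knudsen and Weinberger, or of its classical predecessor, must be sensitive to the arithmetic of $r$, however large $r$ may be.

The proof has two steps. Maximality of $\TC_r(G)$ is a condition on all top-dimensional cycles of $G^r$ with all twisted coefficients, which makes it difficult to prescribe. The first step (Theorem \ref{thm:promotion}) trades it for a condition on a single untwisted homology class of another group. We build an aspherical complex with a circle action, so that the obstruction to non-maximal complexity is concentrated along the exceptional orbits, and we place the chosen class there. The second step (Theorem \ref{thm:configuration}) shows that the new condition can encode any finite configuration of subspaces of a vector space over $\F_p$. Each central circle in a subgroup imposes a linear relation on $r$-fold tensors, and a cycle of three such relations can identify a tensor with $\zeta^r$ times itself, for any $\zeta\in\F_p^\times$.

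Several ingredients are borrowed. The description of $\TC_r$ by classifying spaces of families is due to Farber--Grant--Lupton--Oprea \cite{FGLO} and Farber--Oprea \cite{FO}, and it was adapted to the probabilistic setting by Jauhari--Knudsen \cite{JK}. Lower bounds from the associated orbit space appear in work of Dranishnikov \cite{DrHyperbolic}, and upper bounds from group actions in work of Grant \cite{Grant}. Localization at exceptional orbits is classical \cite{CF}. Our groups are built using the relative hyperbolization of Davis--Januszkiewicz--Weinberger \cite{DJW}.

Our examples are not manifolds, and their generating functions, although not of the predicted form, are rational. We do not settle the following.

\begin{problem}
Is the generating function of a finite aspherical complex always rational? Does the rationality conjecture hold for closed aspherical manifolds?
\end{problem}

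\subsection{Conventions} Complexities are normalized to vanish on a point, and we write $\TC_r(G)$ for $\TC_r(BG)$, and likewise for $\ATC_r$. Throughout, $p\geq5$ is a prime, and (co)homology has coefficients in $\F_p$ unless others are shown. We write $\T$ for the circle group, $C_p\subseteq\T$ for its subgroup of order $p$, and $Y_{h\T}$ for the Borel construction. A group has \emph{unique roots} if $g^k=h^k$ with $k>0$ implies $g=h$. The results on hyperbolization that we use are collected in Appendix \ref{appendix}.

\section{Visible homology classes}

Fix a group $G$ and $r\geq2$. We write $\Gamma=G^r$ and $\Omega=\Omega_r(G)=G^r/G$, where $G$ is embedded diagonally, and we call a subgroup of $\Gamma$ \emph{diagonal} if it fixes a point of $\Omega$. Let $E_r(G)$ be the realization of the simplicial set $[q]\mapsto\Omega^{q+1}$. Its isotropy groups are diagonal, and the fixed set of each diagonal subgroup is contractible. Therefore, it has the following universal property. Given a homomorphism $\Gamma'\to\Gamma$ and a $\Gamma'$-CW complex $Z$ whose isotropy groups have diagonal images, there is an equivariant cellular map $Z\to E_r(G)$, unique up to equivariant homotopy.

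Setting $O_r(G)=E_r(G)/\Gamma$, we obtain a map $\rho:B\Gamma\to O_r(G)$, natural in $G$ up to homotopy. More generally, for each $\Gamma$-module $L$, we obtain a homomorphism
\[\rho_L:H_*(\Gamma;L)\to H_*\big(C_*(E_r(G);\Z)\otimes_\Gamma L\big).\]

\begin{definition}
A class $w\in H_*(G^r)$ is \emph{visible} if $\rho_*(w)\neq0$. A class in $H^*(G^r)$ \emph{descends} if it lies in the image of $\rho^*$.
\end{definition}

We use the following descriptions of our invariants, for $G$ with a finite classifying complex.
\begin{enumerate}
\item We have $\TC_r(G)\leq n$ if and only if there is a $\Gamma$-map from $E\Gamma$ to the $n$-skeleton of $E_r(G)$ \cite{FGLO,FO}.
\item We have $\ATC_r(G)\leq n$ if and only if there is a $\Gamma$-map from $E\Gamma$ to the $n$-skeleton $\Delta^\Omega_n$ of the simplex with vertex set $\Omega$ \cite[\S7]{KW}.
\end{enumerate}
We also use the inequality $\ATC_r\leq\TC_r$ of \cite[\S6]{KW}.

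Suppose that $G$ has a finite classifying complex of dimension $d\geq2$, and set $D=H^d(G;\Z G)$. Since $D$ is the cokernel of the last coboundary map, we have $H_d(G;L)\cong\mathrm{Hom}_G(D,L)$, naturally in $L$. We write $u\in H_d(G;D)$ for the class corresponding to the identity.

\begin{lemma}\label{lem:upper}
In this situation, each of the following statements implies the next.
\begin{enumerate}
\item For $L=D^{\otimes r}$, we have $\rho_L(u^{\times r})=0$.
\item For every $\Gamma$-module $L$, the map $\rho_L$ vanishes in degree $rd$.
\item We have $\TC_r(G)<rd$.
\end{enumerate}
\end{lemma}
\begin{proof}
Set $n=rd$. By right exactness of the tensor product, $H^n(\Gamma;\Z\Gamma)=D^{\otimes r}$. Hence every class in $H_n(\Gamma;L)$ is the image of $u^{\times r}$ under a homomorphism of coefficients, which gives the first implication.

The $(n-1)$-skeleton of $E_r(G)$ is $(n-2)$-connected, and its next homotopy group is the module $Z_{n-1}$ of integral cellular cycles. Since $E\Gamma$ may be taken $n$-dimensional, the only obstruction to an equivariant map into this skeleton is the class $\theta\in H^n(\Gamma;Z_{n-1})$ of the cocycle
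\[C_n(E\Gamma;\Z)\to C_n(E_r(G);\Z)\xrightarrow{\partial}Z_{n-1}.\]
Let $L=\mathrm{Hom}(Z_{n-1},\mathbb{Q}/\Z)$. Because $B\Gamma$ is finite, evaluation identifies $H_n(\Gamma;L)$ with $\mathrm{Hom}(H^n(\Gamma;Z_{n-1}),\mathbb{Q}/\Z)$. Evaluation on $\theta$ factors through $\rho_L$, so (2) implies that $\theta=0$.
\end{proof}

In the other direction, visible classes bound even the analog invariant from below.

\begin{lemma}\label{lem:lower}
Let $R$ be a group with unique roots and $\Psi$ a finite $p$-group. Suppose given homomorphisms $G\to R$ and $\Gamma\to\Psi$, the second trivial on the diagonal copy of $G$. If some class in $H_n(\Gamma)$ maps to $w\times\xi\in H_n(R^r\times\Psi)$, where $w\in H_k(R^r)$ is visible, $\xi\neq0$, and $n\leq pk$, then $\ATC_r(G)\geq n$.
\end{lemma}
\begin{proof}
Write $\Gamma'=R^r\times\Psi$ and $\Omega'=\Omega_r(R)\times\Psi$, and let $Z$ be the barycentric subdivision of $\Delta_{n-1}^{\Omega'}$, which is a $\Gamma'$-CW complex. If $\ATC_r(G)<n$, then the equivariant function $\Omega\to\Omega'$ yields an equivariant map $E\Gamma\to Z$.

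An isotropy group $H$ of $Z$ permutes a finite nonempty subset of $\Omega_r(R)$. Choosing a point $(x_1,\ldots,x_r)R$ of this subset, we see that each element of $H$, with image $(g_1,\ldots,g_r)\in R^r$, has a positive power fixing this point. Thus, the elements $x_i^{-1}g_ix_i$ have a common power, so they are equal by uniqueness of roots. It follows that $H$ has diagonal image in $R^r$, and there is an equivariant cellular map $Z\to E_r(R)$. By the universal property, the natural map $B\Gamma\to O_r(R)\times B\Psi$ factors up to homotopy through $\overline Z=(Z\times E\Psi)/\Gamma'$.

Let $Z_s\subseteq Z$ be the subcomplex of points whose isotropy groups have nontrivial image in $\Psi$, and define $\overline Z_s$ accordingly. Every orbit of such a group on $\Omega'$ has at least $p$ elements. Since a simplex of $Z$ is a chain of subsets of size at most $n$, we have $\dim Z_s\leq n/p-1<k$. On the other hand, the fiber of $\overline Z$ over a cell of $Z/\Gamma'$ outside $Z_s/\Gamma'$ is the contractible space $E\Psi$. As $\dim Z<n$, we have $H_n(\overline Z,\overline Z_s)=0$.

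Therefore, every class in $H_n(\overline Z)$ comes from $\overline Z_s$, which maps to the product of $B\Psi$ with the $(k-1)$-skeleton of $O_r(R)$. The image of such a class has no K\"unneth component in $H_k(O_r(R))\otimes H_{n-k}(\Psi)$, so it is not $\rho_*(w)\times\xi$, a contradiction.
\end{proof}

We will certify visibility using the following criterion, a variant of arguments in \cite{DrHyperbolic,HL}. A collection of subgroups $P_i\leq G$ is \emph{malnormal} if $gP_ig^{-1}\cap P_j\neq1$ implies that $i=j$ and $g\in P_i$.

\begin{lemma}\label{lem:malnormal}
Let $\{P_i\}$ be a malnormal collection of subgroups of $G$ such that the centralizer of each nontrivial element is conjugate into some $P_i$. If $n\geq\cd(G)+2$, then a class $\lambda\in H^n(G^r)$ descends provided its restriction to each $P_i^r$ descends.
\end{lemma}
\begin{proof}
Regard $E_i=E_r(P_i)$ as a subcomplex of $E=E_r(G)$, with vertex set $\Omega_i\subseteq\Omega$, and let $\Sigma$ be the union of $\Omega$ and the translates of the $E_i$. We represent each point of $\Omega$ by a tuple $(1,g_2,\ldots,g_r)$, so that the stabilizer $G$ of the base vertex acts by conjugation.

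Consider a simplex with nontrivial stabilizer. After translation, its first vertex is the base vertex. The entries of its other vertices then centralize a nontrivial element of $G$, so a further translate lies in some $E_i$. Thus, $\Gamma$ acts freely outside $\Sigma$.

Next, suppose that $\sigma\in E_i$ has two distinct vertices and that $\gamma\sigma\in E_j$. After translating by $P_i^r$ and $P_j^r$, we may assume that both simplices begin at the base vertex. Then $\gamma=(g,\ldots,g)$, and $g$ conjugates a nontrivial element of $P_i$ into $P_j$, so $i=j$ and $\gamma\in P_i^r$. It follows that $\Sigma$ is the pushout of
\[\Omega\longleftarrow\bigsqcup_i\Gamma\times_{P_i^r}\Omega_i\longrightarrow\bigsqcup_i\Gamma\times_{P_i^r}E_i.\]
Hence $\Sigma/\Gamma=\bigvee_iO_r(P_i)$, while $\Sigma_{h\Gamma}$ is the homotopy pushout of $BG\leftarrow\bigsqcup_iBP_i\to\bigsqcup_iBP_i^r$. By our assumption on $n$, the restriction $H^n(\Sigma_{h\Gamma})\to\prod_iH^n(P_i^r)$ is injective. The hypothesis on $\lambda$ therefore implies that its restriction to $\Sigma_{h\Gamma}$ is pulled back from $\Sigma/\Gamma$. Since the action is free outside $\Sigma$, the space $O_r(G)$ is the homotopy pushout of $\Sigma/\Gamma\leftarrow\Sigma_{h\Gamma}\to B\Gamma$, and the claim follows from the Mayer--Vietoris sequence.
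\end{proof}

\section{Promotion to the top dimension}

The goal of this section is to prove that the visibility of the powers of one homology class can be made to govern the complexity of a group.

\begin{theorem}\label{thm:promotion}
Let $j\geq2$, let $R$ be a group with unique roots and a finite classifying complex of dimension at most $j+2$, and let $y\in H_j(R)$ be represented by a closed oriented smooth manifold. Set $d=j+5$. There is a group $G^+$ with a finite classifying complex of dimension $d$ such that, for every $r\geq2$,
\[\ATC_r(G^+)=\TC_r(G^+)=\begin{cases}rd&\quad\text{if $y^{\times r}$ is visible}\\ rd-1&\quad\text{otherwise.}\end{cases}\]
\end{theorem}

Choose a map $f:M\to BR$ representing $y$. After taking connected sums, including copies of $S^1\times S^{j-1}$, we may assume that $M$ is connected and that $f$ is surjective on fundamental groups.

Let $\Phi=\F_p^2$, with standard basis $e_1,e_2$ and coordinate axes $\Phi_1,\Phi_2$. Set $\mathcal{N}_k=\{e_k,2e_k,3e_k\}$ and $\mathcal{N}=\mathcal{N}_1\cup\mathcal{N}_2$. We give $\nu=se_k$ the weight $\epsilon_\nu=\epsilon_s$, where $(\epsilon_1,\epsilon_2,\epsilon_3)=(3,-3,1)$, so that
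\begin{equation}\label{eq:moments}
\sum_s\epsilon_ss=\sum_s\epsilon_ss^2=0\qquad\text{and}\qquad\sum_s\epsilon_ss^3=6\neq0\in\F_p.
\end{equation}

\begin{construction}
Let $Y$ be the $\T$-space obtained from $\T$ by attaching a mapping cylinder of $\T\to\T/C_p$ for each $\nu\in\mathcal{N}$. It is an aspherical $2$-complex with
\[\pi_1(Y)=\langle z,t_\nu\mid t_\nu^p=z\rangle,\]
and $Y_{h\T}$ is a classifying space for the free product $\pi_1(Y)/\langle z\rangle$ of copies of $C_p$. Set $X_0=BR\times Y$, with $\T$ acting trivially on $BR$. Then $\dim X_0<d$, and $(X_0)_{h\T}=BQ_0$, where $Q_0=R\times\pi_1(Y)/\langle z\rangle$. The projection to $R$, the homomorphism $t_\nu\mapsto\nu$, and the classifying map of the Borel construction define a map
\[\beta:BQ_0\to BR\times B\Phi\times B\T.\]

Let $N=\T\times_{C_p}D^4$, where $C_p$ acts on $D^4\subseteq\mathbb{C}^2$ by scalars. The action of $\T$ on $N$ is free away from the core $\T/C_p$. Let $U$ be the disjoint union of copies $U_\nu$ of the oriented $d$-manifold $M\times N$, indexed by $\mathcal{N}$. Combining $f$ with the retraction of $N$ onto its core, which we identify with the end of the $\nu$th cylinder, we obtain a $\T$-map $U\to X_0$. The quotient $A=\partial U/\T\simeq(\partial U)_{h\T}$ is a disjoint union of copies $A_\nu$ of $M\times S^3/C_p$, and we write $\alpha:A\to BQ_0$ for the induced map.
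\end{construction}

\begin{lemma}\label{lem:bounds}
For $k\in\{1,2\}$, the class $\sum_{\nu\in\mathcal{N}_k}\epsilon_\nu[A_\nu]\in H_{d-2}(A)$ lies in the kernel of $(\beta\alpha)_*$.
\end{lemma}
\begin{proof}
On $A_\nu$, the map $\beta\alpha$ is the product of $f$ and a map $S^3/C_p\to B\Phi_k\times B\T$. The third cohomology of this target is spanned by $ab$ and $ae$, where $a$ and $b$ are generators of $H^1(\Phi_k)$ and $H^2(\Phi_k)$, and $e$ generates $H^2(B\T)$. For $\nu=se_k$, these two classes pull back to $s^2$ and $s$, respectively, times classes independent of $s$. The claim follows from \eqref{eq:moments}.
\end{proof}

\begin{construction}
By Lemma \ref{lem:bounds}, there is a finite connected complex $K\supseteq A$ of dimension at most $d-1$ over which $\beta\alpha$ extends and in which both of the classes of the lemma vanish. Indeed, we may take a sufficiently large finite subcomplex of the $(d-1)$-skeleton of the mapping cylinder of $\beta\alpha$. Theorem \ref{thm:hyperbolization}(1) replaces $K$ by a complex $\widetilde K$ with the same properties such that
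\[BQ:=BQ_0\cup_\alpha\widetilde K\]
is aspherical. The map $\beta$ extends over $BQ$, and its last component classifies a principal $\T$-bundle. The total space of this bundle is aspherical. Its restriction to $BQ_0$ is $X_0\times E\T$, and its restriction to $\widetilde K$ is a free $\T$-space $F\supseteq\partial U$ of dimension at most $d$. We set
\[X=X_0\cup_{\partial U}F\qquad\text{and}\qquad X^\flat=U\cup_{\partial U}F.\]
Then $X$ is a finite aspherical complex of dimension at most $d$ with $X_{h\T}\simeq BQ$. Its fundamental group $G$ is a central extension of $Q$ by the infinite cyclic group $\langle z\rangle$. We have a $\T$-map $X^\flat\to X$ and homomorphisms $G\to Q\to R\times\Phi$.
\end{construction}

The space $X^\flat$ carries all the top cycles of $X$. Indeed, for any $G$-module $L$, the map $H_d(X;L)\to H_d(F,\partial U;L)$ is injective, since $\dim X_0<d$. The map $H_d(X^\flat;L)\to H_d(F,\partial U;L)$ is surjective, since $U$ has homotopy dimension at most $j+1<d-1$. Hence
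\begin{equation}\label{eq:onto}
H_d(X^\flat;L)\to H_d(X;L)\quad\text{is surjective.}
\end{equation}

We now localize these cycles at the exceptional orbits. For $r\geq1$, the diagonal action of $\T$ on $\partial(N^r)$ is free, with quotient of dimension $5r-2$. By the long exact sequence of the pair, there is a class
\[\kappa_r\in H_{5r}\big((N^r)_{h\T};\Z\big)\]
whose image in the homology of $(N^r,\partial(N^r))_{h\T}$ coincides with that of the fundamental class of $N^r$. Since $(N^r)_{h\T}$ is a classifying space for $\Z^{r-1}\times C_p$, we have $p\kappa_r=0$. Moreover, $\kappa_1$ is nonzero modulo $p$, because the Thom isomorphism for $(N,\partial N)_{h\T}\simeq(D^4,S^3)_{hC_p}$ sends its image to the class of the core, a generator of $H_1(C_p)$.

Let $L$ be a $Q$-module and $x\in H_d(X^\flat;L)$. By Poincar\'e duality, the image of $x$ in $H_d(U,\partial U;L)$ has the form $\sum_\nu[U_\nu]\otimes l_\nu$, where $l_\nu\in L$ is invariant under $\pi_1(U_\nu)$.

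\begin{lemma}\label{lem:localization}
For $r\geq1$, the image of $x^{\times r}$ in $H_{rd}\big((X^\flat)^r_{h\T};L^{\otimes r}\big)$ is, up to an overall sign, the sum over $(\nu_1,\ldots,\nu_r)\in\mathcal{N}^r$ of the images of the classes
\[([M]^{\times r}\times\kappa_r)\otimes(l_{\nu_1}\otimes\cdots\otimes l_{\nu_r})\in H_{rd}\big((U_{\nu_1}\times\cdots\times U_{\nu_r})_{h\T};L^{\otimes r}\big).\]
\end{lemma}
\begin{proof}
The circle acts freely on the complement of the interior of $U^r$ in $(X^\flat)^r$, with quotient of dimension less than $rd$. By excision, the map
\[H_{rd}\big((X^\flat)^r_{h\T};L^{\otimes r}\big)\to H_{rd}\big((U^r,\partial(U^r))_{h\T};L^{\otimes r}\big)\]
is therefore injective. The two classes in question have the same image under this map by the definition of $\kappa_r$.
\end{proof}

We apply this lemma twice, first with trivial coefficients and then with the universal ones.

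\begin{proposition}\label{prop:cycles}
For $k\in\{1,2\}$, there is a class $x_k\in H_d(G)$ whose image in $H_d(R\times\Phi)$ is $y\times\xi_k$, where $\xi_k$ is a nonzero element of $H_5(\Phi_k)\subseteq H_5(\Phi)$.
\end{proposition}
\begin{proof}
Choose a chain in $\widetilde K$ bounding $\sum_{\nu\in\mathcal{N}_k}\epsilon_\nu[A_\nu]$. Its preimage in $F$ may be capped off in $U$ to give a class in $H_d(X^\flat)$ with $l_\nu=\epsilon_\nu$ for $\nu\in\mathcal{N}_k$ and $l_\nu=0$ otherwise. Let $x_k$ be its image in $H_d(X)$. The map $X\to BR\times B\Phi$ factors through $X_{h\T}$. By Lemma \ref{lem:localization} with $r=1$, the image of $x_k$ is $\pm y\times\sum_{\nu\in\mathcal{N}_k}\epsilon_\nu\nu_*(\kappa_1)$, where $\nu$ also denotes the homomorphism $C_p\to\Phi$ sending the generator to $\nu$. Multiplication by $s$ acts on $H_5(\Phi_k)$ as $s^3$, so this sum is $6(e_k)_*(\kappa_1)\neq0$ by \eqref{eq:moments}.
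\end{proof}

\begin{proposition}\label{prop:vanishing}
If $y^{\times r}$ is not visible, then $\rho_L$ vanishes in degree $rd$ for every $G^r$-module $L$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:upper}, it suffices to show that $\rho_L(u^{\times r})=0$ for $L=D^{\otimes r}$. Central elements act trivially on $D=H^d(G;\Z G)$, so $D$ is a $Q$-module. By \eqref{eq:onto}, we may lift $u$ to $X^\flat$, obtaining elements $l_\nu\in D$. Since $f$ is surjective on fundamental groups, $l_\nu$ is invariant under $R\times\langle t_\nu\rangle$.

Write $\bar z=(z,\ldots,z)\in\Gamma$. The space $(X^r)_{h\T}$ is a classifying space for $\Gamma/\langle\bar z\rangle$, and $\Gamma$ acts on its universal cover with the diagonal isotropy group $\langle\bar z\rangle$. Thus, $\rho_L$ factors through $H_*((X^r)_{h\T};L)$. By Lemma \ref{lem:localization}, the image of $u^{\times r}$ in this group is a sum of terms indexed by the tuples $(\nu_1,\ldots,\nu_r)$, and we will show that each term contributes zero to $\rho_L(u^{\times r})$.

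Fix a tuple, and let $\Lambda=\langle t_{\nu_1}\rangle\times\cdots\times\langle t_{\nu_r}\rangle$. Up to sign, the corresponding term is the image of
\[(f_*[M])^{\times r}\times\kappa_r\in H_{rd}\big(R^r\times\Lambda/\langle\bar z\rangle;\Z\big)\]
under the map determined by the homomorphism $R^r\times\Lambda\to\Gamma$ and the invariant vector $l_{\nu_1}\otimes\cdots\otimes l_{\nu_r}$. The isotropy groups of the $(R^r\times\Lambda)$-complex
\[E_r(R)\times E(\Lambda/\langle\bar z\rangle)\]
have the form $H\times\langle\bar z\rangle$ with $H$ diagonal in $R^r$. Their images in $\Gamma$ are diagonal, since $z$ is central. By the universal property, the contribution of our term is therefore a homomorphic image of
\[\rho_*\big((f_*[M])^{\times r}\big)\times\kappa_r\in H_{rd}\big(O_r(R)\times B(\Lambda/\langle\bar z\rangle);\Z\big).\]
The first factor vanishes modulo $p$ by assumption, so it is divisible by $p$. The second is annihilated by $p$. Hence the product is zero.
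\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:promotion}]
Let $G^+=G*\Z^{d-1}$. The wedge of $X$ with a torus is a finite classifying complex for $G^+$ of dimension at most $d$, so $\ATC_r(G^+)\leq\TC_r(G^+)\leq rd$. If $y=0$, enlarge this complex by an elementary expansion, if necessary, so that its dimension is $d$. We extend the homomorphism $G\to R\times\Phi$ trivially over the new factor.

Suppose first that $y^{\times r}$ is visible, and let $\Psi$ be the quotient of $\Phi^r$ by the diagonal. The class $x_1\times x_2\times x_1^{\times(r-2)}$ maps to $\pm y^{\times r}\times\xi$ in $H_{rd}(R^r\times\Psi)$, where $\xi$ is the image of $\xi_1\times\xi_2\times\xi_1^{\times(r-2)}$. Since $\Phi_1\cap\Phi_2=0$, the linear map $\Phi_1\times\Phi_2\times\Phi_1^{r-2}\to\Psi$ is injective, hence split, so $\xi\neq0$. As $d\leq pj$, Lemma \ref{lem:lower} gives $\ATC_r(G^+)\geq rd$.

Suppose next that $y^{\times r}$ is not visible. The map $H_{rd}(G^r;L)\to H_{rd}((G^+)^r;L)$ is surjective for every module $L$, since the torus has dimension $d-1$. By naturality, the conclusion of Proposition \ref{prop:vanishing} holds for $G^+$, and Lemma \ref{lem:upper} gives $\TC_r(G^+)\leq rd-1$.

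It remains to show that $\ATC_r(G^+)\geq rd-1$, for which we follow \cite{GLO,JK}. We first note that $H_d(G)\neq0$, since the class $x_1$ constructed in Proposition \ref{prop:cycles} has image in $H_d(F,\partial U)$ with nonzero boundary. Thus, the subgroup $\Gamma_0=G^{r-1}\times\Z^{d-1}$ of $(G^+)^r$ has $H_{rd-1}(\Gamma_0)\neq0$. No nontrivial element of $G$ is conjugate in $G^+$ to an element of $\Z^{d-1}$, so $\Gamma_0$ acts freely on $\Omega=\Omega_r(G^+)$. Being torsion-free, it also acts freely on $\Delta^\Omega_n$. If $\ATC_r(G^+)\leq n$, it follows that $B\Gamma_0$ is a homotopy retract of the $n$-dimensional complex $\Delta_n^\Omega/\Gamma_0$, so $n\geq rd-1$.
\end{proof}

\section{Groups from linear algebra}

We turn to the task of prescribing which classes are visible.

\begin{definition}
A \emph{configuration} is a finite-dimensional $\F_p$-vector space $W$, together with finitely many pairs of subspaces $V'_i\subseteq V_i\subseteq W$, such that the $V_i$ are nonzero and span $W$. Its space of \emph{relations} of length $r$ is
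\[I_r=\sum_i\ker\big(V_i^{\otimes r}\to(V_i/V_i')^{\otimes r}\big)\subseteq W^{\otimes r}.\]
\end{definition}

Thus, $I_r$ is spanned by the tensors having all their entries in some $V_i$ and at least one entry in $V_i'$.

\begin{theorem}\label{thm:configuration}
For any configuration, there is a group $R$ with unique roots and a finite classifying complex of dimension at most $6$, together with an embedding $W\subseteq H_4(R)$, such that the following hold.
\begin{enumerate}
\item Every element of $W$ is represented by a closed oriented smooth manifold.
\item For $r\geq2$, an element of $W^{\otimes r}\subseteq H_{4r}(R^r)$ is visible if and only if it does not lie in $I_r$.
\end{enumerate}
\end{theorem}
\begin{proof}
For each $i$, let $J_i$ be a wedge of $\dim V_i$ closed oriented hyperbolic $4$-manifolds and $\dim V_i'$ closed oriented hyperbolic $3$-manifolds. Its fundamental group $\Pi_i$ is torsion-free and hyperbolic. Let $P_i=\Pi_i\times\Z$ and $J=\bigsqcup_iJ_i\times S^1$. We have
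\[H_4(P_i)=H_4(J_i)\oplus\big(H_3(J_i)\times[S^1]\big).\]
Choose a linear map $\omega:H_4(J)\to W$ which, for each $i$, sends the first summand isomorphically onto $V_i$ and the second onto $V_i'$.

Represent $\omega$ by a map $J\to K(W,4)$. This map is zero on $H_5$, because $H^5(K(W,4))$ consists of Bocksteins, while $H_5(J)$ is spanned by reductions of integral classes. Passing to a finite subcomplex of the mapping cylinder, we obtain a finite connected complex $K\supseteq J$ of dimension at most $6$, over which the map extends, and in which both $\ker\omega$ and $H_5(J)$ vanish. Theorem \ref{thm:hyperbolization}(2) replaces $K$ by a finite aspherical complex with the same properties, whose fundamental group $R$ is hyperbolic relative to the $P_i$.

By construction, $\omega$ extends to a map $H_4(R)\to W$, which identifies the image of $H_4(J)$ with $W$. Every element of $W$ is then a sum of fundamental classes of hyperbolic $4$-manifolds, which gives (1). By Proposition \ref{prop:centralizers}, each $\Pi_i$ has unique roots, hence so does each $P_i$, and hence so does $R$.

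We next show that no element of $I_r$ is visible. It suffices to treat $v_1\otimes\cdots\otimes v_r$, where each $v_l$ lies in $V_i$ and $v_k\in V_i'$ for some $k$. Represent $v_k$ by $w_k\times[S^1]$ with $w_k\in H_3(J_i)$, and represent each of the other entries by $w_l\in H_4(J_i)$. Let $c\in P_i^r$ be the diagonal image of the generator of $\Z$, and consider the class
\[w_1\times\cdots\times w_r\times[c]\in H_{4r}\big(\Pi_i^r\times\langle c\rangle\big).\]
The group $\Pi_i^r\times\langle c\rangle$ acts on $E\Pi_i^r$ with the diagonal isotropy group $\langle c\rangle$. Therefore, the map from its classifying space to $O_r(R)$ factors through the projection to $B\Pi_i^r$, which annihilates our class. On the other hand, the image of this class in $H_{4r}(R^r)$ is
\[\sum_{l=1}^r\pm\,w_1\times\cdots\times(w_l\times[S^1])\times\cdots\times w_r.\]
The terms with $l\neq k$ vanish, since $H_5(J)\to H_5(R)$ is zero, and the remaining term is $\pm v_1\otimes\cdots\otimes v_r$. Thus, this tensor is not visible.

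For the converse, it suffices to show that every linear form $\lambda$ on $W^{\otimes r}$ vanishing on $I_r$ descends, where we regard $\lambda$ as an element of $H^4(R)^{\otimes r}\subseteq H^{4r}(R^r)$ by means of the extension of $\omega$. The restriction of $\lambda$ to $P_i^r$ vanishes on each tensor with an entry in $H_3(J_i)\times[S^1]$, so it is pulled back from $\Pi_i^r$.

Now, every class in $H^{4r}(\Pi_i^r)$ descends. This follows from Lemma \ref{lem:malnormal}, applied to the maximal cyclic subgroups of $\Pi_i$ as in Proposition \ref{prop:centralizers}, since $4r\geq\cd(\Pi_i)+2$ and $H^{4r}(\Z^r)=0$. By naturality, the restriction of $\lambda$ to $P_i^r$ descends. Finally, we have $4r\geq8\geq\cd(R)+2$, so we may apply Lemma \ref{lem:malnormal} to $R$ and the collection of Proposition \ref{prop:centralizers}. The restrictions of $\lambda$ to the powers of the cyclic members of this collection vanish, and we conclude that $\lambda$ descends.
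\end{proof}

\section{Proof of the periodicity theorem}

All that remains is to choose a configuration.

\begin{theorem}\label{thm:main}
For any additive submonoid $S\subseteq\mathbb{N}$, there is a group with a finite classifying complex of dimension $9$ for which, for every $r\geq2$, both $\ATC_r$ and $\TC_r$ are equal to $9r$ if $r\in S$ and to $9r-1$ if $r\notin S$.
\end{theorem}

In view of Theorems \ref{thm:promotion} and \ref{thm:configuration}, with $j=4$, this result is a consequence of the following lemma.

\begin{lemma}
For any additive submonoid $S\subseteq\mathbb{N}$, there are a prime $p\geq5$, a configuration $W$ over $\F_p$, and an element $y\in W$ such that, for $r\geq2$, we have $y^{\otimes r}\notin I_r$ if and only if $r\in S$.
\end{lemma}
\begin{proof}
If $S=\{0\}$, take any configuration and $y=0$. Otherwise, $S$ is generated by finitely many positive integers $m_1,\ldots,m_k$. Choose a prime $p\geq5$ congruent to $1$ modulo each $m_i$, and choose $\zeta_i\in\F_p^\times$ of order $m_i$. Let $W_0$ have basis $b_1,\ldots,b_k$, let $y=b_1+\cdots+b_k$, and let $g_i$ be the automorphism of $W_0$ that multiplies $b_i$ by $\zeta_i$ and fixes the other basis vectors.

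Let the $g_i$ act diagonally on $W_0^{\otimes r}$. The coinvariants have as a basis those monomials in which each $b_i$ occurs a multiple of $m_i$ times. Since $y^{\otimes r}$ is the sum of all monomials, it is nonzero in the coinvariants if and only if $r\in S$.

Now let $W=W_0\oplus\bigoplus_{i=1}^k(W_i\oplus\widehat W_i)$, where each summand is a copy of $W_0$. For each $i$, consider the three surjections
\begin{align*}
W_0\oplus W_i&\to W_0,&(v,w)&\mapsto v+w,\\
W_i\oplus\widehat W_i&\to W_0,&(v,w)&\mapsto v+w,\\
\widehat W_i\oplus W_0&\to W_0,&(v,w)&\mapsto g_iv+w.
\end{align*}
The pairs of our configuration are the sources and kernels of these $3k$ maps. Given $t\in W_0^{\otimes r}$, the three maps show in turn that $t$ is congruent modulo $I_r$ to its copy in $W_i^{\otimes r}$, to its copy in $\widehat W_i^{\otimes r}$, and to $g_it\in W_0^{\otimes r}$. Hence $y^{\otimes r}\in I_r$ if $r\notin S$.

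If $r\in S$, choose an invariant linear form $\lambda_0$ on $W_0^{\otimes r}$ with $\lambda_0(y^{\otimes r})\neq0$. For each of our surjections $q:V\to W_0$, consider the form $\lambda_0\circ q^{\otimes r}$ on $V^{\otimes r}$. The space $W^{\otimes r}$ is a direct sum of blocks, indexed by the choice of a summand of $W$ in each slot, and each $V^{\otimes r}$ is a sum of blocks. Two distinct sources $V$ share at most one summand of $W$, and both forms restrict to $\lambda_0$ on the $r$th tensor power of that summand, by invariance. Extending by zero on the remaining blocks, we obtain a linear form on $W^{\otimes r}$ that vanishes on $I_r$ but not on $y^{\otimes r}$.
\end{proof}

\begin{remark}
Closure under addition is the only constraint on the sets arising from Theorem \ref{thm:promotion}. Indeed, the map $BR^{r+s}\to O_r(R)\times O_s(R)$ factors through $O_{r+s}(R)$, so $y^{\times(r+s)}$ is visible whenever $y^{\times r}$ and $y^{\times s}$ are.
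\end{remark}

\appendix

\section{Relative hyperbolization}\label{appendix}

We record the two forms of hyperbolization used above. Any finite CW pair may be replaced by a homotopy equivalent simplicial pair of the same dimensions, and any connected simplicial complex of dimension at most $n$ may be thickened to a pure one of dimension $n$. We make such replacements without comment.

\begin{theorem}\label{thm:hyperbolization}
Let $K$ be a finite connected complex of dimension at most $n$, and let $J\subseteq K$ be a nonempty subcomplex of dimension less than $n$. There is a finite connected complex $\widetilde K\supseteq J$ of dimension at most $n$, with a map $\widetilde K\to K$ restricting to the identity on $J$, such that $H_*(\widetilde K,J)\to H_*(K,J)$ is surjective. Moreover, we may arrange either one of the following.
\begin{enumerate}
\item For every discrete group $\Lambda$ and map $\alpha:J\to B\Lambda$, the space $B\Lambda\cup_\alpha\widetilde K$ is aspherical.
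\item The components of $J$ are $\pi_1$-injective, the group $\pi_1(\widetilde K)$ is hyperbolic relative to their fundamental groups, and $\widetilde K$ is aspherical if they are.
\end{enumerate}
\end{theorem}

By the long exact sequences of the pairs, a class in $H_*(J)$ vanishes in $\widetilde K$ if and only if it vanishes in $K$.

\begin{proof}
Version (2) is the relative hyperbolization of \cite{DJW}, performed using the strict hyperbolization of \cite{CD}. Its relative hyperbolicity is proved in \cite{Belegradek}.

For version (1), we repeat the argument of \cite{DJW}. Gromov's hyperbolization, as described in \cite{DaJ}, turns $K\cup CJ$ into a finite nonpositively curved cube complex $\mathcal{H}$ of the same dimension, with a map $\mathcal{H}\to K\cup CJ$ that is surjective on homology. There is a single vertex $v$ over the cone point, and its link is a subdivision of $J$. Let $\widetilde K$ be obtained by deleting a small open ball about $v$, taking the component containing $J$ after joining the components of $J$ by arcs if necessary. The statement about homology follows by excision.

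The map $\alpha$ defines a complex of groups over $\mathcal{H}$, with local group $\Lambda$ at $v$ and trivial groups elsewhere. The link of $v$ in the local development is the principal $\Lambda$-cover of its link in $\mathcal{H}$ classified by $\alpha$. A cover of a flag complex is flag, so this complex of groups is nonpositively curved. By \cite[III.$\mathcal{C}$.4.17]{BH}, it is developable, and its simply connected development is $\mathrm{CAT}(0)$, hence contractible. The Borel construction of this development is $B\Lambda\cup_\alpha\widetilde K$, up to a wedge of circles coming from any added arcs. This space is therefore aspherical.
\end{proof}

The following facts are standard; see \cite{OsinMemoir,OsinElementary}. They apply in particular to hyperbolic groups, for which the peripheral collection is empty.

\begin{proposition}\label{prop:centralizers}
Let $R$ be a finitely generated torsion-free group, hyperbolic relative to subgroups $P_1,\ldots,P_k$. Adjoin to these subgroups one representative of each conjugacy class of maximal cyclic subgroups not conjugate into any $P_i$. The resulting collection is malnormal, and the centralizer of each nontrivial element is conjugate into one of its members. In particular, $R$ has unique roots if each $P_i$ does.
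\end{proposition}

For the last assertion, note that two elements with a common nontrivial power both centralize that power.

\end{document}
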